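# A short proof of Venturello's theorem on flag spheres with few equators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venturello constructed a flag 3-sphere on 12 vertices that is not a suspension, has no contractible edge, and has no equators other than vertex links. We give a short proof of this theorem. The sphere is obtained from the convex hull of three equilateral triangles by subdividing three facets. Its three properties are read off from its graph of non-edges, which is a 9-cycle attached to a triangle. We also give direct proofs that 12 vertices is the minimum and that the properties pass to joins.

## 1. Introduction

A simplicial complex is *flag* if its faces are the cliques of its graph. A *square* is an induced 4-cycle. An *equator* of a flag sphere is an induced subcomplex that is a sphere of codimension one. Call a flag sphere *irreducible* if

1. it is not a suspension;
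2. every edge lies in a square;
3. every equator is the link of a vertex.

Condition 2 is the definition of "no contractible edge" in [V]. Contracting an edge of a square creates an empty triangle, so it destroys flagness.

Motivated by Gal's conjecture, Chudnovsky and Nevo [CN, Problem 1.5] proposed a structural statement implying that irreducible flag spheres do not exist. They proved it in dimensions at most 2. Venturello disproved it in dimension 3.

**Theorem** (Venturello [V]).

- **(a)** There is an irreducible flag 3-sphere Δ with 12 vertices.
- **(b)** Every irreducible flag sphere, of any dimension, has at least 12 vertices.
- **(c)** The join of two irreducible flag spheres is irreducible. Hence there are irreducible flag spheres of every dimension $4m-1$, $m\ge1$.

### Previous work

Venturello builds Δ by gluing two triangulated solid tori. He identifies the resulting lens space as $S^3$ using a lower bound theorem for triangulated manifolds, or alternatively a shelling of the 33 facets. He checks flagness against a list of missing triangles. He finds the equators by a case analysis in the vertex links, which uses an inspection of the induced cycles of an 8-vertex link and a lemma of Nevo and Petersen [NP]. Part (b), an observation he credits to Nevo, is deduced from the results of [NP] on flag spheres with few vertices.

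Milizia [M, §6.3] describes the same complex by its graph. He credits [V] with showing that it is a sphere, "a fact that isn't clear at first glance". Lai and Wan [LW] prove that it is the only 12-vertex flag 3-sphere satisfying condition 2. They cite [V] for the facts that it is a sphere and satisfies that condition. I know of no earlier proof of (a) other than Venturello's.

### What is new

The theorem and the example are Venturello's. The contribution of this note is a simpler proof of (a).

- **The sphere.** Δ is defined by three rules for non-edges, so it is flag by definition. Maximizing a linear function on nine explicit points shows that it is a sphere. This replaces the tori, the facet lists, and the lower bound theorem or shelling.
- **The squares.** Up to rotation, two squares cover all edges.
- **The equators.** We examine the vertices *outside* an equator. If the equator is not a vertex link, there are only four of them, and they miss a tetrahedron. No induced cycles or surfaces have to be classified.

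The proof also shows that Δ is the boundary complex of a convex 4-polytope. This is not stated in [V], and I have not seen it elsewhere.

Parts (b) and (c) are proved in Sections 3 and 4. The proof of (b) adapts arguments of Labbé and Nevo [LN] and uses no classification of small spheres.

### Background

Links in high-dimensional simplicial spheres need not be spheres. So, as in [CN], we allow equators to be *homology spheres*. These are $d$-dimensional complexes in which the link of each face $F$, including the empty face, has the homology of $S^{d-|F|}$ over a fixed field. Simplicial spheres are homology spheres, and the two notions agree in dimensions at most 2. The convention therefore makes no difference to (a). The 0-sphere counts as a suspension.

Homology spheres are pure, each face of codimension one lies in exactly two facets, and their links and joins are homology spheres. In a flag complex, the link $\operatorname{lk}v$ is the subcomplex induced on the neighbours of $v$. We use two further standard facts.

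- **(F1)** A homology sphere does not properly contain another of the same dimension.
- **(F2)** (Jordan–Alexander separation; see [LN, Lemma 2.1].) Deleting the vertices of an equator from the graph of a flag homology sphere leaves exactly two connected components.

## 2. Proof of (a)

Take nine *numbers* $k\in\mathbb Z_9$ and three *letters* $t_0,t_1,t_2$, with subscripts of letters read modulo 3. Let $H$ be the graph on these twelve vertices with edges

$$\{k,\,k+4\},\qquad \{k,\,t_k\},\qquad \{t_k,\,t_{k+1}\}\qquad (k\in\mathbb Z_9).$$

**Let Δ be the flag complex whose non-edges are the edges of $H$.** The *rotation* $k\mapsto k+1$, $t_k\mapsto t_{k+1}$ is an automorphism of Δ.

### Δ is a 3-sphere

For $r=0,1,2$ and $k\in\mathbb Z_9$, put

$$T_r=\{r,r+3,r+6\},\qquad O_r=\mathbb Z_9\setminus T_r,\qquad Q_k=\{k,k+1,k+2,k+3\}.$$

Let $L$ be the subcomplex of Δ induced on the numbers. *Its maximal faces are the $T_r$ and the $Q_k$.* These sets are faces because they contain no pair with difference $\pm4$. Conversely, rotate a nonempty face so that it contains 0. It then lies in $\{-3,\dots,3\}$, and its largest and smallest elements do not differ by 4 or 5. If they differ by at most 3, the face lies in some $Q_k$. Otherwise it contains $\pm3$, which excludes $\pm1$ and $\pm2$, so it is $T_0$.

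Let $\zeta=e^{2\pi i/9}$, let $e_0,e_1,e_2$ be the standard basis of $\mathbb R^3$, and put

$$P=\operatorname{conv}\{(\zeta^k,\,e_{k\bmod 3}) : k\in\mathbb Z_9\}\subset\mathbb C\times\mathbb R^3 .$$

This polytope is 4-dimensional, since it projects onto the triangle $e_0e_1e_2$ and has an equilateral triangle $T_r$ over each $e_r$. The nine points have equal norm, so all are vertices. We name each vertex by its number $k$.

A linear function takes the value $\operatorname{Re}(\bar z\zeta^k)+c_{k\bmod 3}$ at the vertex $k$, where $z\in\mathbb C$ and $c_0,c_1,c_2\in\mathbb R$ are arbitrary. Consider the set of vertices at which it is maximal.

- If $z=0$, this set is a union of some of the $T_r$, and every nonempty union occurs.
- If $z\ne0$, the maximum within each $T_r$ is attained exactly at those $k$ for which $\zeta^k$ makes an angle of at most $60^\circ$ with $z$. The maximizing roots of unity thus lie in an arc of $120^\circ$, so the set is contained in some $Q_k$. Each $Q_k$ occurs: let $z$ be the midpoint of its arc, and choose the $c_r$ to make the three maxima equal.

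So the facets of $P$ are the nine tetrahedra $Q_k$ and the three sets $O_r$. The proper faces other than the $O_r$ are exactly the simplices of $L$.

Subdivide each facet $O_r$ by coning its boundary from an interior point $t_r$. This triangulates $\partial P\cong S^3$. The faces of the triangulation are the sets $F\in L$, together with the sets $F\cup\{t_r\}$ for $F\in L$ and $F\subseteq O_r$. These are exactly the faces of Δ, because the set of neighbours of $t_r$ in Δ is $O_r$. Hence Δ is a 3-sphere.

### Δ is not a suspension

A suspension point has only one non-neighbour. Every vertex has degree 3 or 5 in $H$.

### Every edge lies in a square

The edges of Δ form five rotation classes:

$$\{k,k+1\},\quad \{k,k+2\},\quad \{k,k+3\},\quad \{k,t_{k+1}\},\quad \{k,t_{k+2}\}.$$

The square $(0,1,4,6)$ contains edges of the first three classes. The square $(0,2,4,t_2)$ contains edges of the last two.

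### Every equator is a vertex link

Suppose that an equator $E$ is not a vertex link. Let $A$ and $B$ be the vertex sets of the two components given by (F2). If one of them were a single vertex $v$, then $\operatorname{lk}v\subseteq E$, and equality would hold by (F1). So $|A|,|B|\ge2$, as already observed in [CN].

In $H$, every vertex of $A$ is adjacent to every vertex of $B$. Thus any two vertices of $A$ have at least two common $H$-neighbours, and so do any two vertices of $B$. On the other hand:

- Two letters have only one common $H$-neighbour, the third letter.
- Two numbers have at most one. They share one letter if they differ by $\pm3$, one number if they differ by $\pm 8$, and nothing otherwise.

Hence each of $A$ and $B$ consists of one number and one letter. The two numbers are adjacent in $H$, so after a rotation they are 0 and 4. Then the induced subcomplex $E$ contains the tetrahedron $\{5,6,7,8\}$. This contradicts $\dim E=2$, and (a) is proved. ∎

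**Remarks.**

1. Placing each $t_r$ slightly beyond the facet $O_r$, instead of inside it, realizes Δ as the boundary complex of a convex 4-polytope.
2. The polytope $P$ belongs to two known families. It is the Cayley polytope of three triangles, and our computation of its faces is the usual one for Cayley polytopes (see [HRS]). It is also affinely equivalent to $\operatorname{conv}\{(\zeta^k,\zeta^{3k})\}$, one of Smilansky's bi-cyclic polytopes [S].
3. Δ is Venturello's $\Delta_{12,33}$. In his notation, the numbers $0,\dots,8$ are $x_3,y_2,z_1,x_1,y_3,z_2,x_2,y_1,z_3$, and the letters $t_0,t_1,t_2$ are $v_2,v_3,v_1$. The rotation is his automorphism $\tau$.

## 3. Proof of (b)

Let $v$ be a vertex of a flag homology sphere, and let $F$ be a facet of $\operatorname{lk}v$. Besides $F\cup\{v\}$, there is a second facet $F\cup\{w\}$. The vertex $w$ is not adjacent to $v$, since otherwise $F\cup\{v,w\}$ would be a face. Thus:

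> $(*)$ For every facet $F$ of $\operatorname{lk}v$, some non-neighbour of $v$ is adjacent to all of $F$.

In particular, $v$ has a non-neighbour. By induction on $d$, a flag homology $d$-sphere therefore has at least $2d+2$ vertices. Also, $(*)$ and flagness give:

> $(**)$ If $v$ has only one non-neighbour $w$, the sphere is the suspension of $\operatorname{lk}v$ with suspension points $v$ and $w$.

Now let $K$ be an irreducible flag $d$-sphere, so $d\ge1$. Step 1 below follows [LN, Lemma 3.4], and Step 2 is a variant of [LN, Theorem 3.5(i)].

**Step 1. Every vertex $v$ has at least three non-neighbours.**

By $(**)$ it has at least two. Suppose it has exactly two, $x$ and $y$. By (F2), applied to the equator $\operatorname{lk}v$, they are adjacent. Take a square $(x,y,y',x')$. The vertices $x',y'$ differ from $v,x,y$, so the edge $x'y'$ lies in $\operatorname{lk}v$. By $(*)$, one of $x,y$ is adjacent to both $x'$ and $y'$. This is impossible in a square.

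Call an edge $uv$ *thin* if $v$ has at most one non-neighbour in $\operatorname{lk}u$, and $u$ has at most one non-neighbour in $\operatorname{lk}v$. Equivalently, if $u$ and $v$ have $c$ common neighbours, then both have degree at most $c+2$.

**Step 2. No edge is thin.**

Suppose $uv$ is thin, and let $C$ be its link, a homology $(d-2)$-sphere. Take a square $(u,v,v',u')$. Then $u'$ is the only non-neighbour of $v$ in $\operatorname{lk}u$. By $(**)$, applied in $\operatorname{lk}u$, the vertex $u'$ is adjacent to all vertices of $C$. By symmetry, so is $v'$. Hence $K$ contains the join of the square with $C$, and by (F1) it equals this join. So $K$ is a suspension, a contradiction.

**Step 3. If $K$ has at most 11 vertices, it has a thin edge.**

By Step 1, all degrees are at most 7. A vertex link has at least $2d$ vertices, so $d\le3$.

- If $d=1$, every edge is thin.
- If $d=2$, every square is an equator, hence the link of a vertex of degree 4. Every vertex lies on a square, so every vertex has a neighbour of degree 4. Therefore two vertices of degree 4 are adjacent. They have two common neighbours, so their edge is thin.
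- If $d=3$, let $u$ have maximum degree $D$, so $D\in\{6,7\}$. The 2-sphere $\operatorname{lk}u$ has $3D-6$ edges, so its average degree is $6-12/D>D-3$. Some neighbour $v$ of $u$ therefore has at least $D-2$ common neighbours with $u$, and $uv$ is thin.

Steps 2 and 3 prove (b). ∎

## 4. Proof of (c)

Let $K_1$ and $K_2$ be irreducible flag spheres. Their join is a flag sphere, and each of its non-edges lies within one factor. By $(**)$ every vertex has at least two non-neighbours, so the join is not a suspension.

An edge within a factor lies in a square of that factor. An edge $uv$ between the factors lies in the square $(u,v,u',v')$, where $u'$ is any non-neighbour of $u$ and $v'$ is any non-neighbour of $v$.

Finally, let $E$ be an equator of the join, and let $A,B$ be the components given by (F2). There are no edges between $A$ and $B$, so $A\cup B$ lies in one factor, say $K_1$. Then $E=E'*K_2$ with $E'$ induced in $K_1$. The complex $E'$ is the link in $E$ of a facet of $K_2$, so it is an equator of $K_1$. Hence $E'$ is the link of a vertex $v$ in $K_1$, and $E$ is the link of $v$ in $K_1*K_2$.

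The join of $m$ copies of Δ is therefore an irreducible flag sphere of dimension $4m-1$. ∎
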